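\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\begin{document}

\noindent{\large\bf ON THE BORG AND HOCHSTADT--LIEBERMAN THEOREMS\\
FOR OPERATORS OF ORDER OTHER THAN TWO}
\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} A Sturm--Liouville potential is determined by two spectra, by one spectrum and one
half of the potential, and, if it is symmetric, by one spectrum alone. We prove that all three statements
fail for the operator $(-1)^my^{(2m)}+q(x)y$ with real $q(x)$ and hinged or sliding ends, for every $m\ge2.$
More generally, for the operators $(-d^2/dx^2)^{\alpha/2}+q(x),$ $\alpha>3/2,$ each of them holds if and only
if $\alpha=2.$ Uniqueness fails for every choice of the known half of the potential, and finitely many
additional continuous measurements do not restore it. On the other hand, the two-spectra and half-inverse
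problems are locally solvable and Lipschitz stable on an open dense class of potentials, with no smallness
assumption. In the Appendix, we show that one spectrum of the fourth-order operator determines a potential in
the class of those vanishing on $(0,a)$ if and only if $a>1/2.$
\\

\noindent{\large\bf 1. Introduction}\\

For $j\in\{0,1\}$ and a real-valued function $q(x)\in L_2(0,1),$ we study the eigenvalue problem
\begin{equation}\label{1}
(-1)^my^{(2m)}+q(x)y=\lambda y, \quad 0<x<1,
\end{equation}
\begin{equation}\label{2}
y^{(2k)}(0)=y^{(2k+j)}(1)=0, \quad k=0,\ldots,m-1.
\end{equation}
When $m=2,$ it describes a beam on an elastic foundation, whose left end is hinged and whose right end is
hinged $(j=0)$ or sliding $(j=1).$ Our arguments do not require the order to be an integer. So we fix
$\alpha>3/2$ and let $A_j$ be the self-adjoint operator in $L_2(0,1)$ given by
$$
A_je_{n,j}=\rho_{n,j}^\alpha e_{n,j}, \quad e_{n,j}(x)=\sqrt2\sin\rho_{n,j}x, \quad
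\rho_{n,j}=\pi\Big(n-\frac j2\Big), \quad n\ge1.
$$
For $\alpha=2m,$ the operator $L_j(q):=A_j+q$ corresponds to (\ref{1}), (\ref{2}). For $\alpha<2,$ it is a
Schr\"odinger operator with the spectral fractional Laplacian. Its eigenvalues $\lambda_{n,j}(q),$ listed in
nondecreasing order with multiplicities, have the form (see Lemma~1)
\begin{equation}\label{3}
\lambda_{n,j}(q)=\rho_{n,j}^\alpha+\omega+\varkappa_{n,j}, \quad \omega=\int_0^1q(x)\,dx, \quad
\{\varkappa_{n,j}\}\in l_2.
\end{equation}

\medskip
{\bf Inverse Problem 1.} Recover $q(x)$ from the spectra of $L_0(q)$ and $L_1(q).$

\medskip
{\bf Inverse Problem 2.} Recover $q(x)$ from the spectrum of $L_0(q)$ and the restriction of $q(x)$ to
$(0,1/2).$

\medskip
For the second order, uniqueness is due to Borg \cite{B} and to Hochstadt and Lieberman \cite{HL} (see also
\cite{PT,FY}).

\medskip
{\bf Theorem 1. }{\it Let $\alpha=2.$ Then

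(i) Inverse Problem~1 has at most one solution;

(ii) Inverse Problem~2 has at most one solution;

(iii) a potential obeying $q(x)=q(1-x)$ is determined among all such potentials by the spectrum of $L_0(q).$}

\medskip
For higher orders, the classical uniqueness theorems recover all coefficients of the equation from larger
sets of data, such as three or more spectra or a Weyl matrix (see \cite{Lei,Bar,Yur}). For the single
coefficient in (\ref{1}), the data of Theorem~1 have exactly the right size, since their linearization at
$q=0$ is a complete set of Fourier coefficients. Elcrat and Papanicolaou \cite{EP} proved a local uniqueness
theorem for symmetric potentials in the fourth-order case. Caudill, Perry and Schueller \cite{CPS} described
isospectral sets of fourth-order operators with simple spectrum, and Schueller \cite{Sch} obtained uniqueness
for nearly constant coefficients. The recent preprint \cite{New} gives uniqueness and local stability results
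for partial inverse problems of higher even order within an abstract perturbation scheme, and reviews the few
earlier works on them. As far as we know, it has remained open whether Theorem~1 itself, which concerns all
potentials, extends to (\ref{1}), (\ref{2}) with $m\ge2.$ We show that it does not.

In order to treat both inverse problems at once, put
$$
J=\{0,1\},\;\; X=L_2(0,1) \qquad\mbox{or}\qquad J=\{0\},\;\; X=\{v\in L_2(0,1):\ v=0\mbox{ on }(0,1/2)\}
$$
for Inverse Problem~1 or~2, respectively. Function spaces are real unless stated otherwise, and $\|\cdot\|$
is the norm in $L_2(0,1).$ The central result of the paper reads as follows.

\medskip
{\bf Theorem 2. }{\it Let $\alpha>3/2,$ $\alpha\ne2,$ $q_*\in L_2(0,1)$ and $N\ge1.$ Then there is a
potential $q_0\in q_*+C_0^\infty(1/2,1)$ with the following property. Take either of the two inverse problems
and any continuous, not necessarily linear, functionals $f_1,\ldots,f_{N-1}:L_2(0,1)\to{\mathbb R}.$ For
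every sufficiently small $\varepsilon>0,$ there exist $q,\tilde q\in q_0+X$ such that
$$
\|q-\tilde q\|=\varepsilon, \quad \|q-q_0\|\le\varepsilon, \quad \|\tilde q-q_0\|\le\varepsilon,
$$
$$
\lambda_{n,j}(q)=\lambda_{n,j}(\tilde q), \;\; n\ge1,\;j\in J, \qquad f_k(q)=f_k(\tilde q), \;\; 1\le k<N.
$$}

{\bf Corollary 1. }{\it For $\alpha>3/2,$ each of the assertions (i)--(iii) of Theorem~1 is true if and only
if $\alpha=2.$}

\medskip
Our starting point is the regularization approach of Buterin, Choque-Rivero and Kuznetsova \cite{BCK} to the
inverse transmission eigenvalue problem. They first select a subclass of potentials by a nondegeneracy
condition and then solve the inverse problem locally within it. They also read the Cauchy data off
non-overlapping pieces of the Fourier transform of one characteristic function, and trace nonuniqueness to the
part of those data that the spectrum does not see.

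Here two subclasses are selected. The first consists of potentials with $N$ nondegenerate double eigenvalues.
Near such a potential, each double eigenvalue unfolds into a symmetric $2\times2$ matrix, and the spectrum
does not see the sign of its traceless part. We reverse these signs and use Borsuk's theorem to keep all the
remaining data unchanged.

The second subclass, denoted by ${\mathfrak R},$ consists of those $q\in L_2(0,1)$ for which each operator
$L_j(q),$ $j\in J,$ has simple spectrum and no nonzero $v\in X$ is orthogonal to the squares of all
eigenfunctions of these operators.

\medskip
{\bf Theorem 3. }{\it Let $\alpha>3/2.$ For either inverse problem, the class ${\mathfrak R}$ is open and
dense in $L_2(0,1).$ Moreover, for every $q\in L_2(0,1),$ the set of real $t$ with $tq\notin{\mathfrak R}$
has no finite limit points. For each $q\in{\mathfrak R},$ there are $\delta,r,C>0$ such that any real numbers
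$\tilde\lambda_{n,j}=\rho_{n,j}^\alpha+\tilde\omega+\tilde\varkappa_{n,j}$ with
$$
\Xi:=|\omega-\tilde\omega|+\Big(\sum_{j\in J}\sum_{n\ge1}|\varkappa_{n,j}-\tilde\varkappa_{n,j}|^2\Big)^{1/2}\le\delta
$$
are the eigenvalues $\lambda_{n,j}(\tilde q),$ $j\in J,$ of exactly one $\tilde q\in q+X$ with
$\|q-\tilde q\|<r.$ This potential satisfies $\|q-\tilde q\|\le C\Xi.$}

\medskip
The splitting of the characteristic function used in \cite{BCK} also has a fourth-order counterpart, in which
two intervals are replaced by four squares in the complex plane. It gives a global uniqueness theorem and
shows that the point $1/2$ in Theorem~2 cannot be moved to the right.

\medskip
{\bf Theorem 4. }{\it Let $\alpha=4$ and $0<a<1.$ The spectrum of $L_0(q)$ determines $q$ in the class of
square-integrable potentials vanishing on $(0,a)$ if and only if $a>1/2.$}

\medskip
Section~2 contains the eigenvalue asymptotics and the construction of double eigenvalues. Theorem~2 and
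Corollary~1 are proved in Section~3, Theorem~3 in Section~4, and Theorem~4 in the Appendix.
\\

\noindent{\large\bf 2. Spectral data and double eigenvalues}\\

We omit the index $j$ where it plays no role, and write $\mu_n=\rho_n^\alpha.$ Since $\sum\mu_n^{-1}<\infty$
and $|e_n(x)|\le\sqrt2,$ the space $V=D(A^{1/2})$ is compactly embedded in $C[0,1].$ Let ${\cal W}$ be the
Banach space of compact symmetric operators $V\to V^*.$ It contains every finite real measure on $[0,1],$
acting by multiplication, and the embedding $L_2(0,1)\subset{\cal W}$ is continuous.

For $W\in{\cal W},$ the form sum $A+W$ is self-adjoint and bounded below. Its resolvent is compact in
$L_2(0,1)$ and, as an operator $V^*\to V,$ is analytic in $W.$ By the min-max principle, the ordered
eigenvalues are continuous in $W,$ and each of them is bounded on bounded subsets of $L_2(0,1).$

\medskip
{\bf Lemma 1. }{\it For each $R>0,$ there are $n_R$ and $C_R$ such that for $n\ge n_R$ the eigenvalue
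$\lambda_n(q)$ is simple when $\|q\|<R,$ extends holomorphically to the complex ball $\|q\|<R,$ and satisfies
there the estimate
\begin{equation}\label{4}
\Big|\lambda_n(q)-\mu_n-\int_0^1q(x)e_n^2(x)\,dx\Big|\le C_Rn^{1-\alpha}\ln^2n.
\end{equation}}

{\it Proof.} We have $|\mu_n-\mu_k|\ge\pi|n-k|\max\{\rho_n,\rho_k\}^{\alpha-1}.$ Hence, for a small fixed
$c>0,$ the circle $|\lambda-\mu_n|=cn^{\alpha-1}$ encloses no other $\mu_k,$ and on this circle
$$
\sum_{k\ge1}\frac1{|\mu_k-\lambda|}\le s_n:=Cn^{1-\alpha}\ln n, \quad n\ge2.
$$
As $|(qe_k,e_l)|\le2\|q\|,$ the Hilbert--Schmidt norm of $(A-\lambda)^{-1/2}q(A-\lambda)^{-1/2}$ does not
exceed $2s_n\|q\|.$ So the circle lies in the resolvent set of $A+q$ for all complex $q$ with
$\|q\|<1/(2s_n).$ The corresponding Riesz projection has rank one, as it does for $q=0.$ Thus the circle
encloses one simple eigenvalue, holomorphic in $q.$ For real $q,$ it is the $n$th one by continuity along
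the segment joining $0$ and $q.$

Now let $\|q\|<R$ and $4s_nR\le1.$ The function $t\mapsto\lambda_n(tq)-\mu_n$ is holomorphic and bounded by
$cn^{\alpha-1}$ in the disc $|t|<1/(2s_nR).$ It vanishes at $t=0,$ where its derivative is $(qe_n,e_n).$ By
Cauchy's inequalities, the left-hand side of (\ref{4}) is at most $2cn^{\alpha-1}(2s_nR)^2.$ $\hfill\Box$

\medskip
The right-hand side of (\ref{4}) is square-summable because $\alpha>3/2.$ Since $e_n^2=1-\cos2\rho_nx,$ we
obtain (\ref{3}). Collect the spectral data in the Hilbert space
$H={\mathbb R}\oplus l_2({\mathbb N}\times J)$ and write
\begin{equation}\label{5}
\Lambda(q):=(\omega,\{\varkappa_{n,j}\})=Bq+K(q), \quad
Bq:=\Big(\int_0^1q\,dx,\ \Big\{-\int_0^1q\cos2\rho_{n,j}x\,dx\Big\}\Big).
\end{equation}
The systems $\{\cos\pi kx\}_{k\ge0}$ and $\{\cos2\pi kx\}_{k\ge0}$ are orthogonal bases of $L_2(0,1)$ and
$L_2(1/2,1),$ respectively. Therefore, for both inverse problems, $B:X\to H$ {\it is an isomorphism.} By
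Lemma~1, the map $K:L_2(0,1)\to H$ is {\it completely continuous}, that is, it is continuous and takes
bounded sets to relatively compact ones.

We turn to double eigenvalues of $L_0(q).$ They will first be produced by point interactions (cf.\
\cite{AGHH}) and then carried over to smooth perturbations. The stability of a multiple eigenvalue under a
transversality condition is an idea of Arnold and Colin de Verdi\`ere \cite{Arn,CdV}. Put
$$
g(t)=\frac1\pi\int_0^\infty\frac{\cos\xi t}{1+\xi^\alpha}\,d\xi.
$$
This function is even and continuous, $g(0)>0,$ and $g(t)<g(0)$ for $t\ne0.$ The assumption $\alpha\ne2$
enters only through the next lemma.

\medskip
{\bf Lemma 2. }{\it If $\alpha\ne2,$ then there is $t>0$ such that $g(t)>0,$ $g(2t)>0$ and
$g(0)g(2t)\ne g^2(t).$}

\medskip
{\it Proof.} Choose $t_0>0$ so that $g>0$ on $[0,2t_0].$ If $g(0)g(2t)=g^2(t)$ on $(0,t_0],$ then
$t^{-1}\ln(g(t)/g(0))$ takes the same negative value at all the points $t=2^{-k}t_0.$ Along these points, the
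quantity
$$
\frac{g(0)-g(t)}t=\frac1\pi\int_0^\infty\frac{1-\cos u}{t^2+t^{2-\alpha}u^\alpha}\,du
$$
then has a finite nonzero limit. But for $\alpha<2$ it tends to infinity by Fatou's lemma. For $\alpha>2,$
the denominator is at least $u^2,$ and the limit is zero by dominated convergence. $\hfill\Box$

\medskip
{\bf Lemma 3. }{\it For large $\kappa,$ let $G(x,y;\kappa)$ be the kernel of $(L_0(q_*)+\kappa^\alpha)^{-1}.$
Suppose that $x$ and $y$ depend on $\kappa$ and tend to points of $(0,1)$ as $\kappa\to\infty.$ Then
$\kappa^{\alpha-1}G(x,y;\kappa)$ tends to zero if these points are different, and to $g(t)$ if
$x-y=t/\kappa$ with a fixed $t.$}

\medskip
{\it Proof.} For $q_*=0,$ the kernel is
$$
G_0(x,y;\kappa)=\gamma_\kappa(x-y)-\gamma_\kappa(x+y), \quad
\gamma_\kappa(u)=\sum_{n\ge1}\frac{\cos\pi nu}{(\pi n)^\alpha+\kappa^\alpha}.
$$
The expression $\kappa^{\alpha-1}\gamma_\kappa(t/\kappa)$ is a Riemann sum with step $\pi/\kappa$ converging
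to $g(t).$ Summation by parts gives $\gamma_\kappa(u)=O(\kappa^{-\alpha})$ when $|u|$ stays in a compact subset
of $(0,2).$ This proves the lemma for $G_0.$ Finally, $\sup|G_0|=O(\kappa^{1-\alpha}),$ so the Neumann series
yields $\sup|G-G_0|=O(\kappa^{2-2\alpha}).$ $\hfill\Box$

\medskip
{\bf Lemma 4. }{\it Let $\alpha\ne2,$ $q_*\in L_2(0,1)$ and $N\ge1.$ There exist
$q_0\in q_*+C_0^\infty(1/2,1),$ disjoint pairs of indices $\{n_k,n_k+1\},$ $k=1,\ldots,N,$ and a real analytic
map $z=(z_1,\ldots,z_N)$ from a neighborhood of $q_0$ in $L_2(0,1)$ to $({\mathbb R}^2)^N$ such that
\begin{equation}\label{6}
\lambda_{n_k+1,0}(q)-\lambda_{n_k,0}(q)=|z_k(q)|, \quad k=1,\ldots,N.
\end{equation}
Moreover, $z(q_0)=0,$ and $dz(q_0)$ maps some subspace $Y\subset C_0^\infty(1/2,1)$ isomorphically onto
${\mathbb R}^{2N}.$}

\medskip
{\it Proof. Step 1: three points.} For a real symmetric $3\times3$ matrix $S$ with nonzero off-diagonal
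entries, let $d(S)$ be the diagonal matrix with the entries $S_{pp}-S_{pr}S_{ps}/S_{rs},$ where
$\{p,r,s\}=\{1,2,3\}.$ Then
\begin{equation}\label{7}
S-d(S)=S_{12}S_{13}S_{23}\,\zeta\zeta^T, \quad \zeta=(S_{23}^{-1},S_{13}^{-1},S_{12}^{-1})^T.
\end{equation}
The kernel of this matrix is the plane $\zeta^\perp.$ No component of $\zeta$ vanishes, so the three
coordinate functions are pairwise non-proportional on $\zeta^\perp.$ Hence their squares form a basis of the
quadratic forms on this plane.

Take $t$ from Lemma~2, put $(t_1,t_2,t_3)=(-t,0,t)$ and define matrices $T(\theta),$ $\theta>0,$ by
$$
T_{pr}(\theta)=\theta^{1-\alpha}g(\theta(t_p-t_r))=\frac1{2\pi}\int_{-\infty}^\infty
\frac{e^{i\xi(t_p-t_r)}}{\theta^\alpha+|\xi|^\alpha}\,d\xi.
$$
By Lemma~2, the matrix
\begin{equation}\label{8}
D:=d(T(1))={\rm diag}\Big(g(0)-g(2t),\ g(0)-\frac{g^2(t)}{g(2t)},\ g(0)-g(2t)\Big)
\end{equation}
is invertible. The quadratic form of $T(\theta)$ strictly decreases in $\theta,$ so $T(\theta)-D$ is singular
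for at most three values of $\theta.$ We can therefore fix distinct $\sigma_1,\ldots,\sigma_N>0$ for which
$T(\sigma_k/\sigma_l)-D$ is invertible whenever $k\ne l.$

{\it Step 2: $N$ triples of points.} Fix distinct $x_1,\ldots,x_N\in(1/2,1).$ For large $\tau,$ introduce the
$3N$ points $x_\nu=x_l+t_p/(\sigma_l\tau),$ $\nu=(l,p),$ and the $3N\times3N$ matrices
$$
\Gamma_k(\tau)=\big(\tau^{\alpha-1}G(x_\nu,x_{\nu'};\sigma_k\tau)\big)_{\nu,\nu'}, \quad k=1,\ldots,N.
$$
By Lemma~3,
\begin{equation}\label{9}
\Gamma_k(\tau)\to\bigoplus_{l=1}^N\sigma_l^{1-\alpha}T(\sigma_k/\sigma_l), \quad \tau\to\infty.
\end{equation}
Let $\beta=\beta^{(1)}\oplus\ldots\oplus\beta^{(N)}$ range over the diagonal matrices in a small closed ball
centered at $\beta^0=\bigoplus_l\sigma_l^{1-\alpha}D.$ For large $\tau,$ deleting the $k$th block row and
column from $\Gamma_k(\tau)-\beta$ leaves a matrix with a uniformly bounded inverse. Write its Schur
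complement as $S_k(\beta,\tau)-\beta^{(k)}.$ By (\ref{9}), $S_k(\beta,\tau)\to\sigma_k^{1-\alpha}T(1)$
uniformly in $\beta.$

Consequently, the continuous map $\beta\mapsto\bigoplus_kd(S_k(\beta,\tau))$ tends uniformly to the constant
$\beta^0.$ By Brouwer's theorem, for large $\tau$ it has a fixed point $\beta(\tau),$ and
$\beta(\tau)\to\beta^0.$ In particular, the diagonal entries $\beta_\nu$ of $\beta(\tau)$ are nonzero. By
(\ref{7}), each of the spaces
$$
E_k(\tau)=\ker(\Gamma_k(\tau)-\beta(\tau))
$$
has dimension two. The limit matrix also has a two-dimensional kernel, so $E_k(\tau)$ converges to it. That
kernel is the plane $\zeta^\perp$ corresponding to $S=T(1),$ placed in the $k$th block.

Consider the measure
$$
W_0=q_*-\tau^{\alpha-1}\sum_\nu\beta_\nu^{-1}\delta_{x_\nu}.
$$
A function $u\in V$ satisfies $(A_0+W_0)u=-(\sigma_k\tau)^\alpha u$ if and only if
$$
u=\tau^{\alpha-1}\sum_\nu\xi_\nu G(\,\cdot\,,x_\nu;\sigma_k\tau), \quad \xi\in E_k(\tau),
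$$
and then $u(x_\nu)=\beta_\nu\xi_\nu.$ Thus the $N$ numbers $-(\sigma_k\tau)^\alpha$ are eigenvalues of
$A_0+W_0$ of multiplicity exactly two. Let $n_k,n_k+1$ be their indices.

To each $h\in{\mathbb R}^{3N},$ assign the restrictions of the quadratic form $\sum_\nu h_\nu u^2(x_\nu)$ to
these $N$ eigenspaces. Equivalently, restrict $\sum_\nu h_\nu\beta_\nu^2\xi_\nu^2$ to
$E_1(\tau),\ldots,E_N(\tau).$ By Step~1, this linear map between $3N$-dimensional spaces is bijective in the
limit $\tau\to\infty.$ We fix $\tau$ so large that it is bijective.

{\it Step 3: the map $z.$} Let $u_{k,1},u_{k,2}$ be a real orthonormal basis of the $k$th eigenspace. For
$W\in{\cal W}$ near $W_0,$ apply the corresponding Riesz projection of $A_0+W$ to this basis and
orthonormalize the result. Let $M_k(W)$ be the matrix of $A_0+W$ in the basis obtained. It is real, symmetric
and analytic in $W,$ and its eigenvalues are those of $A_0+W$ with the indices $n_k,n_k+1.$ Put
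$$
z_k=\big((M_k)_{11}-(M_k)_{22},\ 2(M_k)_{12}\big).
$$
Then $|z_k|$ is the distance between the two eigenvalues, which gives (\ref{6}), and $z(W_0)=0.$ Since
$M_k(W_0)$ is a scalar matrix, the derivative of $M_k$ at $W_0$ in the direction of a measure $h$ has the
entries $\int u_{k,p}u_{k,r}\,dh.$ By the end of Step~2, there are linear combinations $h_1,\ldots,h_{2N}$ of
the measures $\delta_{x_\nu}$ that $dz(W_0)$ takes to the standard basis of ${\mathbb R}^{2N}.$

{\it Step 4: smoothing.} In $W_0$ and $h_p,$ replace each $\delta_{x_\nu}$ by a nonnegative smooth function
with integral one, supported within distance $\eta$ of $x_\nu.$ Call the results $W_0^\eta$ and $h_p^\eta.$ The
unit ball of $V$ is bounded and equicontinuous in $C[0,1],$ so $W_0^\eta\to W_0$ and $h_p^\eta\to h_p$ in
${\cal W}$ as $\eta\to0.$ Hence the maps
$$
F_\eta(s)=z\Big(W_0^\eta+\sum_{p=1}^{2N}s_ph_p^\eta\Big)
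$$
converge in $C^1$ on a small ball of ${\mathbb R}^{2N}$ to a map $F_0$ with $F_0(0)=0,$ $F_0'(0)=I.$ For small
$\eta,$ the map $s\mapsto s-F_\eta(s)$ is therefore a contraction of a small closed ball into itself. At its
fixed point $s,$ we have $F_\eta(s)=0,$ and $F_\eta'(s)$ is invertible. It remains to put
$q_0=W_0^\eta+\sum s_ph_p^\eta$ and $Y={\rm span}\{h_p^\eta\}.$ $\hfill\Box$

\medskip
{\bf Example 1.} For $\alpha=4$ and $t\ge0,$ we have
$$
g(t)=\frac{e^{-t/\sqrt2}}{2\sqrt2}\Big(\cos\frac t{\sqrt2}+\sin\frac t{\sqrt2}\Big).
$$
The choice $t=\pi\sqrt2/4$ gives $D=g(0)\,{\rm diag}(1-e^{-\pi/2},-1,1-e^{-\pi/2}).$ Thus $-1$ is a double
eigenvalue of the operator
$$
\frac{d^4}{dx^4}+2\sqrt2\Big(\delta_0-\frac{\delta_{-t}+\delta_t}{1-e^{-\pi/2}}\Big)
$$
on the line, whose potential consists of two wells separated by a barrier. For $\alpha=2,$ we have
$g(t)=e^{-|t|}/2,$ and the middle entry in (\ref{8}) vanishes for every $t.$ The barrier would have to be
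infinitely strong, in agreement with the simplicity of Sturm--Liouville eigenvalues.
\\

\noindent{\large\bf 3. Proof of Theorem~2}\\

We use the following consequence of Borsuk's theorem for the Leray--Schauder degree (see
\cite[Section~8]{Dei}). {\it Let $\Phi$ be an odd map from a closed ball centered at the origin of a real
Banach space into this space, and let $\Phi-I$ be completely continuous. If $\Phi$ has no zeros on the boundary
of the ball, then its range contains a neighborhood of the origin.}

Take $q_0,$ $z,$ $Y$ and $n_k$ from Lemma~4, and note that $Y\subset X$ for both inverse problems. For small
$v\in X,$ consider the equation
\begin{equation}\label{10}
z(q_0+y+v)+z(q_0+y-v)=0, \quad y\in Y.
\end{equation}
It holds at $y=v=0,$ where the derivative of its left-hand side in $y$ is the isomorphism $2dz(q_0)|_Y.$ By
the implicit function theorem, it has a unique small solution $y=y(v),$ which is analytic in $v.$ Equation
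(\ref{10}) does not change when $v$ is replaced by $-v.$ Hence $y(-v)=y(v)$ and, in particular,
$\|y(v)\|=O(\|v\|^2).$ Put
$$
q^\pm=q^\pm(v)=q_0+y(v)\pm v.
$$
Then $q^\pm(-v)=q^\mp(v).$ By (\ref{6}) and (\ref{10}),
\begin{equation}\label{11}
\lambda_{n_k+1,0}(q^+)-\lambda_{n_k,0}(q^+)=\lambda_{n_k+1,0}(q^-)-\lambda_{n_k,0}(q^-), \quad k=1,\ldots,N.
\end{equation}
So $N$ of the conditions for isospectrality hold for every small $v.$

Let $b_k\in H$ be the unit vector corresponding to the coordinate $\varkappa_{n_k+1,0},$ and let $P$ be the
orthogonal projection onto $\{b_1,\ldots,b_N\}^\perp.$ Define
$$
\Psi(v)=P\big(\Lambda(q^+)-\Lambda(q^-)\big)+\sum_{k=1}^{N-1}\big(f_k(q^+)-f_k(q^-)\big)b_k, \quad
v\in X, \quad \|v\|\le\frac\varepsilon2.
$$
Here $\varepsilon$ is so small that $y(v)$ is defined, $\|y(v)\|\le\varepsilon/2,$ and the continuous
functionals $f_k$ are bounded on the ball $\|q-q_0\|\le\varepsilon.$ The map $\Psi$ is odd. By (\ref{5}),
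$$
\Lambda(q^+)-\Lambda(q^-)=2Bv+K(q^+)-K(q^-).
$$
As $I-P$ has finite rank, $\Psi-2B$ is completely continuous. Thus $\Phi=(2B|_X)^{-1}\Psi$ is an odd,
completely continuous perturbation of the identity.

The range of $\Psi$ is orthogonal to $b_N,$ so the range of $\Phi$ contains no neighborhood of the origin.
Therefore, $\Psi(v)=0$ for some $v$ with $\|v\|=\varepsilon/2.$

For this $v,$ put $q=q^+$ and $\tilde q=q^-.$ These potentials lie in $q_0+X$ within distance $\varepsilon$ of
$q_0,$ and $\|q-\tilde q\|=\varepsilon.$ The equality $\Psi(v)=0$ says that they have the same values of
$f_1,\ldots,f_{N-1},$ the same mean value, and the same $\lambda_{n,j},$ $j\in J,$ except possibly for
$(n,j)=(n_k+1,0).$ In particular, $\lambda_{n_k,0}(q)=\lambda_{n_k,0}(\tilde q),$ and then (\ref{11}) shows
that the excepted eigenvalues coincide as well. $\hfill\Box$

\medskip
{\it Proof of Corollary~1.} In view of Theorems~1 and~2, only the failure of (iii) for $\alpha\ne2$ needs a
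proof. Given $q,$ define a symmetric potential by $p(x)=p(1-x)=2^\alpha q(2x),$ $0<x<1/2.$ The spaces of
functions that are odd and even about $1/2$ are spanned by $\sin2\rho_{n,0}x$ and $\sin2\rho_{n,1}x,$
respectively. They reduce $L_0(p),$ and its two parts are unitarily equivalent to $2^\alpha L_0(q)$ and
$2^\alpha L_1(q).$ Hence two different solutions of Inverse Problem~1 give two different isospectral symmetric
potentials. $\hfill\Box$

\medskip
{\bf Remark 1.} The nonuniqueness is not confined to rough potentials. By (\ref{4}) and $\Psi(v)=0,$ the
components of $Bv$ are $O(n^{1-\alpha}\ln^2n).$ Thus, for $\alpha=2m$ and $q_*=0,$ the potentials $q$ and
$\tilde q$ belong to $W_2^{2m-2}$ on the interval where they are sought.

\medskip
{\bf Remark 2.} The proof does not tell whether the common spectra of $q$ and $\tilde q$ are simple, or
whether the potentials having an isospectral partner fill an open set. We also make no claim about
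$\alpha\le3/2$ or about other boundary conditions, such as clamped ends.
\\

\noindent{\large\bf 4. Proof of Theorem~3}\\

As in \cite{PT}, we regard the spectral data as an analytic map. Suppose that each $L_j(q),$ $j\in J,$ has
simple spectrum, and let $\varphi_{n,j}$ be its real normalized eigenfunctions. By Lemma~1 and perturbation
theory for the finitely many remaining eigenvalues, the spectra stay simple near $q,$ and $\Lambda$ is analytic
there. Its derivative is
\begin{equation}\label{12}
d\Lambda(q)v=\Big(\int_0^1v\,dx,\ \Big\{\int_0^1v\,(\varphi_{n,j}^2-1)\,dx\Big\}\Big).
\end{equation}
By (\ref{4}) and Cauchy's inequalities, the components of $dK(q)$ have norms $O(n^{1-\alpha}\ln^2n).$ Hence
$dK(q)$ is compact, and $d\Lambda(q):X\to H$ is a Fredholm operator of index zero.

The kernel of this operator consists exactly of those $v\in X$ that are orthogonal to all $\varphi_{n,j}^2.$
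Indeed, for such $v$ the sequence in (\ref{12}) is constant and square-summable, so $\int v\,dx=0;$ the
converse is clear. Thus $q\in{\mathfrak R}$ if and only if the spectra are simple and $d\Lambda(q)|_X$ is
invertible. These conditions are open. The inverse function theorem, applied to $v\mapsto\Lambda(q+v)$ on $X,$
gives the assertions on local solvability, uniqueness and stability.

Now let $q\in L_2(0,1)$ be arbitrary. Since $D(A_j)$ is compactly embedded in $C[0,1],$ the operators
$L_j(tq)$ form a self-adjoint holomorphic family of type (A) with compact resolvent. By
\cite[Theorem~VII.3.9]{Kato}, their eigenvalues $\nu_{n,j}(t)$ and complete orthonormal systems of
eigenfunctions $\psi_{n,j}(t)$ can be chosen analytic on the whole real axis. We number them so that
$\nu_{n,j}(0)=\rho_{n,j}^\alpha.$ The formula $\psi_{n,j}=(\nu_{n,j}-i)(L_j(tq)-i)^{-1}\psi_{n,j}$ shows that
the eigenfunctions are analytic in the norm of $C[0,1]$ as well.

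Define $B(t):X\to H$ by (\ref{12}) with $|\psi_{n,j}(t)|^2$ in place of $\varphi_{n,j}^2,$ and let $t$ range
over a bounded interval containing zero. For all large $n,$ the branch $\nu_{n,j}(t)$ cannot cross the circle
used in Lemma~1. So it is simple and equals $\lambda_{n,j}(tq).$ It follows that $B(t)-B$ is an analytic family
of compact operators vanishing at $t=0.$ By the analytic Fredholm theorem, $B(t)$ is invertible outside a set
with no finite limit points.

Moreover, on a bounded interval only finitely many branches with the same $j$ can meet. They do so at finitely
many points, because they are analytic and distinct at $t=0.$ For all remaining $t,$ the spectra are simple,
and $B(t)$ coincides with $d\Lambda(tq)|_X$ up to a permutation of coordinates. Hence $tq\in{\mathfrak R}.$
Letting $t\to1$ proves the density of ${\mathfrak R}.$ $\hfill\Box$
\\

\noindent{\large\bf Appendix}\\

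We prove Theorem~4. For $a\le1/2,$ uniqueness fails by Theorem~2 with $q_*=0.$ So let $b:=1-a<a,$ let $q$ and
$\tilde q$ vanish on $(0,a),$ and let $L_0(q)$ and $L_0(\tilde q)$ have the same spectrum. A tilde marks
objects built from $\tilde q.$

{\it Step 1: splitting the characteristic function.} Let $\lambda=\rho^4\ne0.$ To a solution $u$ of
$u^{(4)}+qu=\lambda u,$ assign the vector $c(u;x)$ with the components
$$
c_k(u;x)=\frac14\sum_{\nu=0}^3(i^k\rho)^{-\nu}u^{(\nu)}(x), \quad k=0,1,2,3.
$$
Then $u^{(\nu)}=\sum_k(i^k\rho)^\nu c_k$ for $0\le\nu\le3,$ and
\begin{equation}\label{13}
c'=(\rho\Omega+Q)c, \quad \Omega={\rm diag}(1,i,-1,-i), \quad Q_{kl}=-\frac{q(x)}{4(i^k\rho)^3}.
\end{equation}
Let $u_1$ and $u_2$ be the solutions whose Cauchy data $(u,u',u'',u''')$ at $x=1$ are $(0,1,0,0)$ and
$(0,0,0,1).$ The vectors $c(u_1;a)$ and $c(u_2;a)$ span a plane $\Pi(\rho)\subset{\mathbb C}^4$ with the
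Pl\"ucker coordinates
$$
w_{kl}(\rho)=c_k(u_1;a)c_l(u_2;a)-c_l(u_1;a)c_k(u_2;a).
$$
The functions $\rho^6w_{kl}(\rho)$ are entire. The same minors at a variable point $x$ satisfy a linear system
with the diagonal part $(i^k+i^l)\rho$ and a perturbation of size $O(|q(x)||\rho|^{-3}).$ Gronwall's inequality
gives
\begin{equation}\label{14}
|w_{kl}(\rho)|\le C\exp\big(b(|{\rm Re}\,\rho|+|{\rm Im}\,\rho|)\big), \quad |\rho|\ge1.
\end{equation}

The eigenvalues, with multiplicities, are the zeros of $\Delta(\lambda)=u_1(0)u_2''(0)-u_2(0)u_1''(0)$ (see
\cite{Nai}). This entire function has order at most $1/4,$ so $\tilde\Delta=\gamma\Delta$ with a constant
$\gamma\ne0.$ Since $Q=0$ on $(0,a),$ we have
$$
\Delta(\rho^4)=-2\rho^2\sum_{k=0,2}\ \sum_{l=1,3}w_{kl}(\rho)e^{-(i^k+i^l)a\rho}.
$$
Thus the four entire functions $\rho^6(\tilde w_{kl}-\gamma w_{kl})e^{-(i^k+i^l)a\rho},$ with $k$ even and $l$
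odd, add up to zero. By (\ref{14}) and P\'olya's theorem (see \cite{Lev}), their Borel transforms are
holomorphic outside four squares, one for each function. These squares have the centers $\pm a\pm ia$ and sides
of length $2b$ parallel to the axes. They are disjoint because $b<a.$

Each transform is minus the sum of the other three, so it extends holomorphically to its own square. Being
entire and vanishing at infinity, it is zero. Therefore,
\begin{equation}\label{15}
\tilde w_{kl}=\gamma w_{kl} \quad\mbox{whenever $k-l$ is odd.}
\end{equation}

{\it Step 2: the two remaining coordinates.} The Lagrange form $u_1'''u_2-u_1''u_2'+u_1'u_2''-u_1u_2'''$ does
not depend on $x$ and vanishes at $x=1.$ At $x=a,$ it equals $4\rho^3(w_{02}-iw_{13}).$ Together with the
Pl\"ucker relation, this gives
$$
w_{02}=iw_{13}, \quad iw_{13}^2=w_{01}w_{23}+w_{03}w_{12}.
$$
By (\ref{15}) and analyticity, $(\tilde w_{02},\tilde w_{13})=\pm\gamma(w_{02},w_{13})$ with a sign
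independent of $\rho.$ The matrix $\Omega^2$ multiplies $w_{kl}$ by $(-1)^{k+l}.$ Hence there is
$s\in\{0,2\}$ such that
\begin{equation}\label{16}
\tilde\Pi(\rho)=\Omega^s\Pi(\rho), \quad \rho\ne0.
\end{equation}

{\it Step 3: comparison of solutions.} This step follows the method of spectral mappings \cite{Lei,Yur}. For a
solution $u$ corresponding to $q,$ let $Uu$ be the solution corresponding to $\tilde q$ and the same $\lambda$
that equals $u^{(s)}$ on $[0,a].$ Fix $x\in[a,1).$ Then
\begin{equation}\label{17}
(Uu)(x)-u^{(s)}(x)=\sum_{\nu=0}^3p_\nu(\lambda)u^{(\nu)}(x),
\end{equation}
where the coefficients $p_\nu$ do not depend on $u$ and are entire functions of order at most $1/4.$

We estimate them on the ray $\arg\rho=\pi/4.$ There ${\rm Re}(i^k\rho)$ equals $\tau:=|\rho|/\sqrt2$ for
$k=0,3,$ and $-\tau$ for $k=1,2.$ On $[a,1],$ system (\ref{13}) has a fundamental matrix
\begin{equation}\label{18}
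F(x)=\big(I+O(\rho^{-3})\big)e^{\rho\Omega(x-a)}.
\end{equation}
Indeed, its $l$th column is $e^{i^l\rho(x-a)}\phi(x),$ where $\phi$ solves Birkhoff's equations
$$
\phi_k(x)=\delta_{kl}+\int_{x_{kl}}^xe^{(i^k-i^l)\rho(x-t)}(Q\phi)_k(t)\,dt.
$$
The limits $x_{kl}\in\{a,1\}$ are chosen so that the exponentials are bounded by one. The integral operator
then has norm $O(\rho^{-3}).$

The conditions $u(1)=u''(1)=0$ mean that $c_0+c_2=c_1+c_3=0$ at $x=1.$ We make the columns $l=1,2$ satisfy
them by adding combinations of the columns $l=0,3$ with coefficients $O(e^{-2\tau b}).$ The relative error
introduced is $O(e^{-2\tau(1-x)}),$ so (\ref{18}) remains valid for each fixed $x<1.$ Construct $\tilde F$ in
the same way and put
$$
Z=\tilde F(a)^{-1}\Omega^sF(a)=\Omega^s+O(\rho^{-3}).
$$
By (\ref{16}), $Z_{kl}=0$ for $k\in\{0,3\},$ $l\in\{1,2\}.$ These are the only entries for which the factor
$e^{(i^k-i^l)\rho(x-a)}$ can be unbounded. Consequently,
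$$
c(Uu;x)=\rho^s\tilde F(x)ZF(x)^{-1}c(u;x)=\rho^s\big(\Omega^s+O(\rho^{-3})\big)c(u;x).
$$
Adding up the components, we obtain $p_\nu(\lambda)=O(\rho^{s-3-\nu})\to0$ as $\lambda\to-\infty.$ An entire
function of order less than $1/2$ that is bounded on a ray is constant. Hence $p_\nu\equiv0,$ and (\ref{17})
gives $Uu=u^{(s)}$ on $[0,1)$ for every $\lambda$ and every solution $u.$

If $s=0,$ the two equations have the same solutions, so $q=\tilde q.$ If $s=2,$ take $\lambda=0$ and the
solution $u$ equal to one on $[0,a].$ Then $Uu$ vanishes on $[0,a]$ and hence everywhere. This gives
$u''\equiv0,$ so $u\equiv1$ and $q=0.$ Relation (\ref{16}) is symmetric in $q$ and $\tilde q,$ so $\tilde q=0$
as well. $\hfill\Box$

\end{document}
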